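\documentclass[11pt,reqno]{amsart}
\calclayout
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\zm}{\zeta^{\mathfrak{m}}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}
\title[Finite and symmetric triple zeta values of even weight]{Spanning sets and period polynomial relations for finite and symmetric triple zeta values of even weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
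\begin{abstract}
For every even $k\geq 6$, we prove that the finite triple zeta values of weight $k$ are spanned by the $k/2-1$ values $\zeta^{}_{\calA}(i,2,j)$ with $i\leq j$, and that the same holds for symmetric triple zeta values. We attach an explicit relation among these values to the odd period polynomial of each cusp form of weight $k$. This yields an explicit spanning set with $k/2-2-\dim S_k$ elements, the number predicted by Kaneko and Zagier. For motivic values, this set is a basis and our list of relations is complete.
\end{abstract}
\maketitle

\section{Introduction}

An index is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers, of weight $k_1+\cdots+k_r$ and depth $r$. If $k_r\geq 2$, it has the multiple zeta value (MZV)
\[
\zeta(\bk)=\sum_{0<n_1<\cdots<n_r}\frac 1{n_1^{k_1}\cdots n_r^{k_r}}.
\]
We extend $\zeta$ to all indices by shuffle regularization, with $\zeta(1)=0$ and $\zeta(\varnothing)=1$, and we write $\calZ$ for the $\QQ$-span of all MZVs.

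Kaneko and Zagier \cite{kz} introduced two variants of these numbers. The first is the finite multiple zeta value
\[
\zeta^{}_{\calA}(\bk)\coloneqq\left(\sum_{0<n_1<\cdots<n_r<p}\frac 1{n_1^{k_1}\cdots n_r^{k_r}}\bmod p\right)_p\in\calA\coloneqq\prod_{p}\ZZ/p\ZZ\bigg/\bigoplus_{p}\ZZ/p\ZZ,
\]
where $p$ runs over the primes. The second is the symmetric multiple zeta value
\begin{equation}\label{eq:sym}
\zeta^{}_{\calS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta(k_1,\dots,k_i)\zeta(k_r,\dots,k_{i+1})\in\calZ/\zeta(2)\calZ.
\end{equation}
Their main conjecture says that the two variants obey exactly the same relations.

Both variants have a common lift. Let $\calH$ be the algebra of motivic MZVs $\zm(\bk)$, and put $\overline{\calH}\coloneqq\calH/\zm(2)\calH$. Replacing $\zeta$ by $\zm$ in \eqref{eq:sym}, we obtain an element $\zeta^{}_{\calM}(\bk)\in\overline{\calH}$. The period map sends $\zeta^{}_{\calM}(\bk)$ to $\zeta^{}_{\calS}(\bk)$. By work of Akagi--Hirose--Yasuda, Chatzistamatiou and Jarossay on $p$-adic MZVs, there is also a $\QQ$-algebra homomorphism $\overline{\calH}\to\calA$ sending $\zeta^{}_{\calM}(\bk)$ to $\zeta^{}_{\calA}(\bk)$; see Rosen \cite{r}, and also Seki \cite[Section 2]{s}. Hence every relation among the $\zeta^{}_{\calM}(\bk)$ holds for finite and for symmetric values.

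Let $\calF\in\{\calA,\calS,\calM\}$, and let $\calT_{\calF,k}$ be the $\QQ$-span of the triple zeta values $\zeta^{}_{\calF}(k_1,k_2,k_3)$ of weight $k$. For odd $k$, Hoffman \cite{h} and Zhao \cite{z} showed that $\calT_{\calA,k}$ is spanned by the single element $(B_{p-k}\bmod p)_p$ formed from Bernoulli numbers. For even $k$, modular forms appear. Let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\ZZ)$, and put $s_k\coloneqq\dim S_k$. Gangl, Kaneko and Zagier \cite{gkz} proved that the double zeta values of even weight $k$ are spanned by those with odd entries, and that the latter satisfy one relation for each cusp form. From numerical experiments, Kaneko and Zagier \cite{kz} predicted spanning sets and modular relations of the same kind for finite multiple zeta values, the expected dimension being $k/2-2-s_k$.

Their conjecture in depth four concerns the values $\zeta^{}_{\calA}(1,2i,1,2j)$. Bachmann and Risan \cite{br} recently proved that these values span the space generated by all values of weight $k$ and depth at most four, that this space equals $\calT_{\calA,k}$, and that its formal and motivic versions have dimension $k/2-2-s_k$. They also constructed the relations among these values from even period polynomials. In depth three, Kina \cite{ki} found a spanning set whose members are linear combinations of triple values modelled on double zeta values. Hara, Sakugawa and Tasaka \cite{hst} expressed cusp forms by symmetric triple Eisenstein series, as a first step toward explaining the relations among triple values observed in \cite{kz}. To our knowledge, the depth three counterpart of the theorem of \cite{gkz} has remained open: to find about $k/2$ triple zeta values that span $\calT_{\calF,k}$ in every even weight, and to describe their relations by cusp forms.

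In this paper, we solve this problem with the values $\zeta^{}_{\calF}(i,2,j)$. We prove that they span (Theorem \ref{thm:main}), we determine their relations (Theorem \ref{thm:relations}), and we extract a spanning set of the predicted size (Theorem \ref{thm:basis}). The spanning theorem is proved by differentiating a three-term relation, which turns it into a difference equation in one variable. In contrast to \cite{gkz,br}, the relations come from \emph{odd} period polynomials. Such polynomials also occur in the work of Ma \cite{m} on double zeta values of odd weight.

For even $k$, consider the homogeneous polynomials $r\in\QQ[X,Y]$ of degree $k-2$ such that
\begin{equation}\label{eq:three}
r(X,Y)+r(Y,-X-Y)+r(-X-Y,X)=0.
\end{equation}
Let $W_k^-$ be the space of those which are symmetric and odd in each variable. Let $W_k^+$ be the space of those which are antisymmetric, even in each variable, and divisible by $XY$. By the Eichler--Shimura theorem (see \cite{koz,gkz}), both spaces have dimension $s_k$, and the map
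\begin{equation}\label{eq:ES}
f\longmapsto\sum_{\substack{0<j<k-2\\ j:\,\mathrm{odd}}}(-1)^{(j-1)/2}\binom{k-2}{j}I_j(f)X^jY^{k-2-j},\qquad I_j(f)\coloneqq\int_0^\infty f(\sqrt{-1}\,y)\,y^j\,dy,
\end{equation}
is an isomorphism from $S_k$ onto $W_k^-\otimes\CC$. To choose a minimal spanning set, we use the following recent result.

\begin{Thm}[Lam {\cite[Theorem 1.1]{l}}]\label{thm:lam}
Let $k$ be even with $s_k\geq 1$, and let $J$ be a set of $s_k$ integers $j$ with $0\leq j<k/2-1$. If $f\in S_k$ satisfies $I_j(f)=0$ for all $j\in J$, then $f=0$.
\end{Thm}

From now on, $k\geq 6$ is an even integer and $\calF\in\{\calA,\calS,\calM\}$. Our main theorem is as follows.

\begin{Thm}\label{thm:main}
The space $\calT_{\calF,k}$ is spanned by the $k/2-1$ values
\[
\zeta^{}_{\calF}(i,2,k-2-i)\qquad(1\leq i\leq k/2-1).
\]
It is also spanned by the values $\zeta^{}_{\calF}(1,i,k-1-i)$ with $1\leq i\leq k-2$.
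\end{Thm}

Since $k$ is even, we have the reversal relation $\zeta^{}_{\calF}(i,2,j)=\zeta^{}_{\calF}(j,2,i)$ in weight $k$. The next theorem lists the remaining relations. For a polynomial $r=\sum_jr_jX^jY^{k-2-j}$ and $2\leq i\leq k-4$, put
\[
\gamma_i(r)\coloneqq\binom{k-2}{i}^{-1}\sum_{\substack{0<j<i\\ j:\,\mathrm{odd}}}j\binom{k-1-j}{k-2-i}r_j.
\]

\begin{Thm}\label{thm:relations}
We have
\begin{equation}\label{eq:sum}
\sum_{i=2}^{k-4}\zeta^{}_{\calF}(i,2,k-2-i)=0
\end{equation}
and, for every $r\in W_k^-$,
\begin{equation}\label{eq:modular}
\sum_{i=2}^{k-4}\gamma_i(r)\,\zeta^{}_{\calF}(i,2,k-2-i)=0.
\end{equation}
Modulo the reversal relation, these relations form a space of dimension $s_k+1$. If $\calF=\calM$, then together with the reversal relation they generate all $\QQ$-linear relations among the values $\zeta^{}_{\calF}(i,2,j)$ of weight $k$.
\end{Thm}

For example, $W_{12}^-$ is spanned by $r=4X^9Y-25X^7Y^3+42X^5Y^5-25X^3Y^7+4XY^9$, for which $(\gamma_2,\dots,\gamma_8)=(4,4,-6,-38/3,-6,4,4)$. Subtracting four times \eqref{eq:sum} from \eqref{eq:modular}, we find
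\[
6\,\zeta^{}_{\calF}(4,2,6)+5\,\zeta^{}_{\calF}(5,2,5)=0.
\]

Combining the two theorems with Theorem \ref{thm:lam}, we can say which values are redundant.

\begin{Thm}\label{thm:basis}
The space $\calT_{\calF,k}$ is spanned by the $k/2-2-s_k$ values
\[
\zeta^{}_{\calF}(i,2,k-2-i)\qquad(1\leq i\leq k/2-1,\quad i\neq 2,4,\dots,2s_k+2).
\]
If $\calF=\calM$, these values form a basis.
\end{Thm}

By the result of \cite{br} quoted above, the same set spans all finite multiple zeta values of weight $k$ and depth at most four. We do not prove that it is linearly independent for $\calF=\calA$ or $\calF=\calS$, which is a question of transcendence.

Section \ref{sec:generating} describes the linear forms on $\calT_{\calM,k}$ by polynomials in two variables. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. The relations \eqref{eq:sum} and \eqref{eq:modular} are established in Section \ref{sec:relations}, and Section \ref{sec:basis} finishes the proofs of Theorems \ref{thm:relations} and \ref{thm:basis}. Because of the two homomorphisms out of $\overline{\calH}$, it suffices to treat $\calF=\calM$ throughout.

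\section{A generating function for triple zeta values}\label{sec:generating}

Let $V_k$ be the $\QQ$-span of the monomials $X^{m-1}Y^{n-1}$, where $m,n\geq 3$ are odd and $m+n=k$. Thus $\dim V_k=k/2-2$ and $W_k^+\subset V_k$. For odd $n\geq 3$, put
\[
\phi_n(x,y)\coloneqq\frac{(x-y)^n-x^n+y^n}{xy}\in\QQ[x,y].
\]
We define a linear map $V_k\to\QQ[x_1,x_2,x_3]$, $P\mapsto F_P$, by sending $X^{m-1}Y^{n-1}$ to
\begin{equation}\label{eq:F}
\begin{split}
&\bigl(x_1^{m-1}-(x_1-x_2)^{m-1}\bigr)\phi_n(x_2,x_3)+\bigl((x_1-x_2)^{m-1}-(x_2-x_3)^{m-1}\bigr)\phi_n(x_1,x_3)\\
&\qquad+\bigl((x_2-x_3)^{m-1}-x_3^{m-1}\bigr)\phi_n(x_1,x_2).
\end{split}
\end{equation}
The next proposition is a standard computation with the motivic Galois action. Related formulas in terms of double zeta values are given in \cite{br,ki}.

\begin{Prop}\label{prop:generating}
As $\ell$ runs over the linear forms on the weight $k$ part of $\overline{\calH}$, the polynomial
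\[
\sum_{k_1+k_2+k_3=k}\ell\bigl(\zeta^{}_{\calM}(k_1,k_2,k_3)\bigr)x_1^{k_1-1}x_2^{k_2-1}x_3^{k_3-1}
\]
runs over the set $\{F_P\mid P\in V_k\}$.
\end{Prop}

\begin{proof}
Put $\XX\coloneqq\QQ\langle\!\langle e_0,e_1\rangle\!\rangle$. We use the following facts from Brown \cite{b} and \cite[Sections 1--3]{b2}. The algebra $\overline{\calH}$ is the ring of functions on a prounipotent group $U$, and its graded dual is the enveloping algebra $\QQ\langle\sigma_3,\sigma_5,\dots\rangle$ of the graded Lie algebra of $U$. To $g\in U$ is attached a group-like series $\Phi_g$ in which the coefficient of $e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}$ is $\zm(\bk)(g)$. The group acts on $\XX$ by $g(e_0)=e_0$ and $g(e_1)=\Phi_ge_1\Phi_g^{-1}$. If $\sigma_n$ is normalized to take the value $1$ on $\zm(n)$, then it acts as a derivation with
\begin{equation}\label{eq:sigma}
\sigma_n(e_0)=0,\qquad\sigma_n(e_1)=[\mathrm{ad}(e_0)^{n-1}e_1,e_1]+(\text{terms of degree at least $3$ in $e_1$}).
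\end{equation}

The subspace $e_0\XX+\XX e_0$ is stable under $U$. In the quotient by this subspace, we identify the word
\[
e_{\bk}\coloneqq e_1e_0^{k_1-1}\cdots e_1e_0^{k_r-1}e_1
\]
with the monomial $x_1^{k_1-1}\cdots x_r^{k_r-1}$ and say that it has depth $r$. Since $\Phi_g$ is group-like, its inverse is obtained by reversing each word and multiplying it by $(-1)^{\text{length}}$. Comparing with \eqref{eq:sym}, we see that the coefficient of $e_{\bk}$ in $g(e_1)$ is $\zeta^{}_{\calM}(\bk)(g)$. Therefore, if the linear form $\ell$ corresponds to $u\in\QQ\langle\sigma_3,\sigma_5,\dots\rangle$, the polynomial in the statement is the depth three part of $u(e_1)$.

The regularized double shuffle relations give $\zeta^{}_{\calM}(n)=0$ and
\[
\zeta^{}_{\calM}(i,j)=(-1)^j\binom{i+j}{i}\zm(i+j)
\]
in $\overline{\calH}$; see \cite[Section 3]{br}, where indices are written in the opposite order. Hence $\sigma_n(e_1)$ begins in depth two, with the term $\phi_n(x_1,x_2)$. Each further $\sigma_m$ raises the depth by at least one. A word of even weight in $\sigma_3,\sigma_5,\dots$ has even length, so only the words $\sigma_m\sigma_n$ contribute to depth three. By \eqref{eq:sigma}, the depth three part of $\sigma_m\sigma_n(e_1)$ is a sum of three terms, one for each letter $e_1$ in a word of depth two, and this sum is \eqref{eq:F}. The coefficients of the words $\sigma_m\sigma_n$ in $u$ are arbitrary, and the proposition follows.
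\end{proof}

\begin{Lem}\label{lem:kernel}
If $P\in W_k^+$, then $F_P=0$.
\end{Lem}

\begin{proof}
Put $x_0\coloneqq0$ and $P_{ij,hl}\coloneqq P(x_i-x_j,x_h-x_l)$. Substituting
\[
\phi_n(x,y)=\frac{y^{n-1}-(x-y)^{n-1}}{x}+\frac{(x-y)^{n-1}-x^{n-1}}{y}
\]
into \eqref{eq:F}, we get $F_P=C_1/x_1+C_2/x_2+C_3/x_3$, where
\begin{align*}
C_1&=(P_{12,03}+P_{03,12})+(P_{23,13}-P_{12,13}-P_{23,12})+(P_{23,02}-P_{03,02}-P_{23,03}),\\
C_2&=(P_{01,03}+P_{03,01})-(P_{01,23}+P_{23,01})-(P_{12,03}+P_{03,12})+(P_{12,23}+P_{23,12}),
\end{align*}
and $C_3$ is obtained from $C_1$ by interchanging $x_1$ and $x_3$. Each bracket with two terms vanishes because $P$ is antisymmetric. As $P$ is also even in each variable, each bracket with three terms vanishes by \eqref{eq:three}.
\end{proof}

We now extract the coefficients that occur in Theorem \ref{thm:main}. Let $a,b,c$ be variables subject to $a+b+c=0$, and put
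\[
w\coloneqq k-2,\qquad p_n\coloneqq a^n+b^n+c^n.
\]
For $P\in V_k$, define
\[
N(a,b)\coloneqq-ab\,\frac{\partial F_P}{\partial x_2}(a,0,-b),\qquad E(a,b)\coloneqq-ab\,F_P(0,a,-b).
\]
If $\ell$ and $P$ correspond under Proposition \ref{prop:generating}, then
\begin{equation}\label{eq:NE}
\begin{split}
N(a,b)&=\sum_{i+j=k-2}(-1)^j\ell\bigl(\zeta^{}_{\calM}(i,2,j)\bigr)a^ib^j,\\
E(a,b)&=\sum_{i+j=k-1}(-1)^j\ell\bigl(\zeta^{}_{\calM}(1,i,j)\bigr)a^ib^j,
\end{split}
\end{equation}
where $i,j\geq1$. We have $\phi_n(0,y)=ny^{n-2}$, $\phi_n(x,0)=-nx^{n-2}$ and $ab\,\phi_n(a,-b)=p_n$. Thus, for $P=X^{m-1}Y^{n-1}$, formula \eqref{eq:F} gives
\begin{align}
N(a,b)&=(m-1)\bigl((a^{m-2}+b^{m-2})p_n+na^{m-1}b^{n-1}+nb^{m-1}a^{n-1}\bigr),\label{eq:Nmono}\\
E(a,b)&=a^{m-1}p_n+nab^{n-1}(a^{m-1}-c^{m-1})+na^{n-1}b(b^{m-1}-c^{m-1}).\label{eq:Emono}
\end{align}

For $G\in\QQ[X,Y]$, we denote its partial derivatives by $G_X$, $G_{XY}$, and we abbreviate
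\[
G_c\coloneqq G(a,b),\qquad G_a\coloneqq G(b,c),\qquad G_b\coloneqq G(c,a).
\]
More generally, once a quantity with subscript $c$ is defined, those with subscripts $a$ and $b$ are its successive images under the permutation $a\mapsto b\mapsto c\mapsto a$, and $\cyc$ is the sum over the three cyclic permutations. Let $D_a,D_b,D_c$ be the derivations of $\QQ[a,b]$ which send the triple $(a,b,c)$ to
\[
(0,1,-1),\qquad(-1,0,1),\qquad(1,-1,0),
\]
respectively. In the coordinates $a,b$, we have $D_a=\partial/\partial b$, $D_b=-\partial/\partial a$ and $D_a+D_b+D_c=0$.

Write $P=S+A$ with $S$ symmetric and $A$ antisymmetric, and put
\[
T\coloneqq A_a+A_b+A_c,\qquad\lambda\coloneqq P_X(1,1).
\]
Then $P$ belongs to $W_k^+$ if and only if $S=T=0$.

\begin{Lem}\label{lem:N}
Put $\eta_c\coloneqq D_c(S_b-S_a-T)+(D_b-D_a)S_c$. Then
\begin{equation}\label{eq:N}
N_c=c\,\eta_c-2ab\,D_aD_bS_c+\lambda(a^w+b^w).
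\end{equation}
Moreover,
\begin{equation}\label{eq:eta}
\eta_a+\eta_b+\eta_c=0,\qquad D_b\eta_c-D_c\eta_b=-2\cyc D_aD_bS_c.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:Nmono} and linearity,
\[
N_c=c\bigl(P_X(a,c)+P_X(b,c)-P_X(a,b)-P_X(b,a)\bigr)+2ab\,S_{XY}(a,b)+\lambda(a^w+b^w).
\]
Here $S_{XY}(a,b)=-D_aD_bS_c$, and
\begin{alignat*}{2}
P_X(a,c)&=D_c(S_b-A_b),&\qquad P_X(b,c)&=-D_c(S_a+A_a),\\
P_X(a,b)&=-D_b(S_c+A_c),&P_X(b,a)&=D_a(S_c-A_c).
\end{alignat*}
This proves \eqref{eq:N}. In $\eta_a+\eta_b+\eta_c$, the operator applied to $T$ is $-(D_a+D_b+D_c)=0$, the one applied to $S_c$ is $D_a-D_b+(D_b-D_a)=0$, and likewise for $S_a$ and $S_b$. Finally,
\[
D_b\eta_c-D_c\eta_b=D_bD_c(S_b+S_c-2S_a)+D_b(D_b-D_a)S_c-D_c(D_a-D_c)S_b,
\]
and $D_b+D_c=-D_a$ reduces this to the second identity in \eqref{eq:eta}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We show that each of the polynomials $N$ and $E$ determines $P$ modulo $W_k^+$.

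\begin{Prop}\label{prop:N}
If $P\in V_k$ satisfies $N=0$, then $P\in W_k^+$.
\end{Prop}

\begin{proof}
Put
\[
R\coloneqq2X^2Y^2S_{XY}+\lambda XY(X^w+Y^w).
\]
This polynomial is symmetric and odd in each variable. Since $N=0$, equation \eqref{eq:N} gives $R_c=-abc\,\eta_c$, and so $R_b=-abc\,\eta_b$ as well. Hence
\begin{equation}\label{eq:div}
\begin{split}
R_X(a,b)+R_X(a,c)&=D_cR_b-D_bR_c\\
&=abc\,(D_b\eta_c-D_c\eta_b)+b(a-c)\eta_c-c(b-a)\eta_b.
\end{split}
\end{equation}
By the first identity in \eqref{eq:eta}, the last two terms add up to $\cyc ab\,\eta_c$. By the second identity in \eqref{eq:eta} and by \eqref{eq:N},
\[
abc\,(D_b\eta_c-D_c\eta_b)=-\cyc c\bigl(c\,\eta_c+\lambda(a^w+b^w)\bigr)=\lambda p_{k-1}-\cyc c^2\eta_c.
\]
Now $ab-c^2=ab+bc+ca$ is invariant under cyclic permutations, so that $\cyc(ab-c^2)\eta_c=0$. Thus \eqref{eq:div} becomes
\begin{equation}\label{eq:key}
R_X(a,b)+R_X(a,c)=\lambda(a^{k-1}+b^{k-1}+c^{k-1}).
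\end{equation}

Consider the odd polynomial $\psi(t)\coloneqq R_X(1,t)-\lambda t^{k-1}$. Taking $(a,b,c)=(1,t,-1-t)$ in \eqref{eq:key}, we obtain
\[
\psi(t)-\psi(t+1)=\lambda,
\]
and therefore $\psi(t)=-\lambda t$. On the other hand, the definition of $R$ shows that the coefficient of $t$ in $\psi(t)$ is $(k-1)\lambda$. It follows that $\lambda=0$ and $\psi=0$. Then $R_X=0$, and $R=0$ because $R$ is odd in $X$. This gives $S_{XY}=0$, and $S=0$ because $S$ is divisible by $XY$.

Equation \eqref{eq:N} now says that $D_cT=0$. Since $T$ is invariant under cyclic permutations, we also have $D_aT=0$. As $T$ is homogeneous of positive degree, we conclude that $T=0$.
\end{proof}

\begin{Prop}\label{prop:E}
If $P\in V_k$ satisfies $E=0$, then $P\in W_k^+$.
\end{Prop}

\begin{proof}
Put $M(a,b)\coloneqq E(b,a)-E(a,b)$. For $P=X^{m-1}Y^{n-1}$, formula \eqref{eq:Emono} gives
\begin{equation}\label{eq:M}
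M(a,b)=(b^{m-1}-a^{m-1})p_n,
\end{equation}
and from $D_cp_n=n(a^{n-1}-b^{n-1})$ we get
\[
E(a,b)-aD_cM(a,c)=ma^{m-1}p_n+na^{n-1}p_m.
\]
By linearity, for every $P\in V_k$ we have
\[
E(a,b)-aD_cM(a,c)=Q_X(a,a)+Q_X(a,b)+Q_X(a,c),\qquad Q\coloneqq2XYS.
\]
Suppose that $E=0$, so that $M=0$. Then the odd polynomial $\psi(t)\coloneqq Q_X(1,t)$ satisfies $\psi(t+1)-\psi(t)=\psi(1)$ and hence has degree at most one. It is divisible by $t^3$, so $\psi=0$ and $S=0$. For $P=A$, formula \eqref{eq:M} gives
\[
M(a,b)=aA(b,a)-bA(a,b)+c\bigl(A(b,c)-A(a,c)\bigr)=c\,T.
\]
Hence $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\ell$ be a linear form on the weight $k$ part of $\overline{\calH}$ which vanishes on one of the two families, and let $P\in V_k$ correspond to $\ell$ as in Proposition \ref{prop:generating}. By \eqref{eq:NE} and the reversal relation, we have $N=0$ or $E=0$. Propositions \ref{prop:N} and \ref{prop:E} show that $P\in W_k^+$, and Lemma \ref{lem:kernel} gives $F_P=0$. Thus $\ell$ vanishes on $\calT_{\calM,k}$, which means that the family spans this space.
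\end{proof}

Lemma \ref{lem:kernel} and Proposition \ref{prop:N} also show that the kernel of $P\mapsto F_P$ is exactly $W_k^+$. We thereby recover the dimension formula of \cite{br}:
\begin{equation}\label{eq:dim}
\dim\calT_{\calM,k}=\dim V_k-\dim W_k^+=k/2-2-s_k.
\end{equation}

\section{Period polynomial relations}\label{sec:relations}

We treat \eqref{eq:sum} and \eqref{eq:modular} together. Put
\[
\rho\coloneqq X^w+Y^w+2XY(X^{w-2}+Y^{w-2}),\qquad\widetilde{W}_k\coloneqq\QQ\rho\oplus W_k^-.
\]
Since $\cyc ab(a^{w-2}+b^{w-2})=-p_w$, the polynomial $\rho$ satisfies \eqref{eq:three}. Moreover, $\gamma_i(\rho)=2$ for all $2\leq i\leq k-4$. Hence \eqref{eq:sum} is equivalent to \eqref{eq:modular} for $r=\rho$.

Fix $r=\sum_jr_jX^jY^{w-j}\in\widetilde{W}_k$. It is symmetric, it satisfies $r_a+r_b+r_c=0$, and its coefficient $r_j$ vanishes for even $j\neq0,w$. Put
\[
\xi\coloneqq XYr,\qquad d\coloneqq b\,r_c-c\,r_b,\qquad q\coloneqq D_cd-D_aD_b\xi_c.
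\]
The three-term relation gives $b\,r_c-c\,r_b=c\,r_a-a\,r_c$, so $d$ is invariant under cyclic permutations. It changes sign when $b$ and $c$ are interchanged, and hence under every transposition. It follows that $q$ is symmetric in $a$ and $b$.

\begin{Lem}\label{lem:q}
We have
\[
q=-\sum_{i=2}^{k-4}\binom{w}{i}\gamma_i(r)a^ib^{w-i}.
\]
In particular, $\gamma_i(r)=\gamma_{w-i}(r)$.
\end{Lem}

\begin{proof}
Put $n_j\coloneqq k-1-j$. Then $d=\sum_jr_ja^j(b^{n_j}-c^{n_j})$ and $\xi_c=\sum_jr_ja^{j+1}b^{n_j}$, so that
\[
q=\sum_{j=1}^{w}jr_ja^{j-1}\bigl(b^{n_j}+n_jab^{n_j-1}-c^{n_j}\bigr).
\]
The term with $j=w$ is divisible by $a^{k-3}$. In all other nonzero terms $j$ is odd, and $c^{n_j}=(a+b)^{n_j}$. By the binomial theorem, the coefficient of $a^ib^{w-i}$ in $q$ is $0$ for $i=0,1$ and is $-\binom wi\gamma_i(r)$ for $2\leq i\leq k-4$. By the symmetry of $q$, it is also $0$ for $i=k-3,k-2$.
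\end{proof}

As in \cite{gkz}, we pass from polynomials to relations through the invariant pairing. For homogeneous $f,g\in\QQ[a,b]$ of the same degree, put
\[
\langle f,g\rangle\coloneqq f(D_a,D_b)\,g\in\QQ.
\]
This pairing is invariant under cyclic permutations of $a,b,c$. We have
\begin{equation}\label{eq:mono}
\langle a^ib^j,a^jb^i\rangle=(-1)^j\,i!\,j!,
\end{equation}
and all other pairs of monomials are orthogonal. For $v\in\{a,b,c\}$, we also have
\begin{equation}\label{eq:adjoint}
\langle f,D_vg\rangle=\langle vf,g\rangle,\qquad\langle f,vg\rangle=-\langle D_vf,g\rangle.
\end{equation}

\begin{Prop}\label{prop:relation}
The relation \eqref{eq:modular} holds for every $r\in\widetilde{W}_k$.
\end{Prop}

\begin{proof}
Let $\ell$ and $P$ correspond as in Proposition \ref{prop:generating}. By \eqref{eq:NE}, \eqref{eq:mono} and Lemma \ref{lem:q},
\[
\langle q,N_c\rangle=-w!\sum_{i=2}^{k-4}\gamma_i(r)\,\ell\bigl(\zeta^{}_{\calM}(i,2,w-i)\bigr).
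\]
We must therefore show that $\langle q,N_c\rangle=0$. We pair $q$ with the three terms of \eqref{eq:N} in turn.

Put $\mathcal{D}\coloneqq D_aD_bD_c$ and $h_c\coloneqq D_cq=D_c^2d-\mathcal{D}\xi_c$. We have $\xi_c-\xi_b=ad$ and
\[
\mathcal{D}(ad)=a\mathcal{D}d+D_a(D_b-D_c)d=a\mathcal{D}d+(D_c^2-D_b^2)d.
\]
Hence $h_c-h_b=-a\mathcal{D}d$, and a cyclic permutation gives $h_a-h_c=-b\mathcal{D}d$. Consequently,
\begin{equation}\label{eq:h}
ah_a+bh_b+ch_c=0,\qquad a(h_a-h_c)-b(h_b-h_c)=-2ab\,\mathcal{D}d.
\end{equation}
By \eqref{eq:adjoint},
\[
\langle q,c\,\eta_c\rangle=-\langle h_c,\eta_c\rangle=-\langle ch_c,S_b-S_a-T\rangle-\langle(b-a)h_c,S_c\rangle.
\]
By cyclic invariance, $\langle ch_c,S_b\rangle=\langle ah_a,S_c\rangle$, $\langle ch_c,S_a\rangle=\langle bh_b,S_c\rangle$ and $3\langle ch_c,T\rangle=\langle ah_a+bh_b+ch_c,T\rangle$. Using \eqref{eq:h}, we obtain
\[
\langle q,c\,\eta_c\rangle=2\langle ab\,\mathcal{D}d,S_c\rangle.
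\]
For the second term, \eqref{eq:adjoint} gives
\[
\langle q,-2ab\,D_aD_bS_c\rangle=-2\langle ab\,D_aD_bq,S_c\rangle=-2\langle ab\,\mathcal{D}d,S_c\rangle+2\langle ab(D_aD_b)^2\xi_c,S_c\rangle.
\]
The third term contributes nothing, since $q$ is divisible by $ab$. Altogether,
\[
\langle q,N_c\rangle=2\langle ab(D_aD_b)^2\xi_c,S_c\rangle.
\]
The operator $(D_aD_b)^2$ annihilates $ab(a^w+b^w)$, and the rest of $\xi_c$ is even in $a$ and in $b$. Thus $ab(D_aD_b)^2\xi_c$ is odd in $a$ and in $b$, whereas $S_c$ is even in both. These two polynomials are orthogonal, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:relations} and \ref{thm:basis}}\label{sec:basis}

Write $s=s_k$. Since $s\leq k/12$, and $s=0$ for $k<12$, we have $2s+2\leq k/2-1\leq k-4$.

\begin{Lem}\label{lem:triangular}
The map
\[
\widetilde{W}_k\to\QQ^{s+1},\qquad r\mapsto\bigl(\gamma_2(r),\gamma_4(r),\dots,\gamma_{2s+2}(r)\bigr)
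\]
is an isomorphism.
\end{Lem}

\begin{proof}
Both spaces have dimension $s+1$, so it is enough to prove injectivity. The number $\gamma_{2l}(r)$ is a linear combination of $r_1,r_3,\dots,r_{2l-1}$ in which $r_{2l-1}$ has a nonzero coefficient. Hence an element $r$ of the kernel satisfies $r_1=r_3=\cdots=r_{2s+1}=0$.

Write $r=t\rho+r'$ with $t\in\QQ$ and $r'\in W_k^-$. Since $2s+1<k-3$, the coefficient of $X^jY^{w-j}$ in $\rho$ vanishes for $3\leq j\leq2s+1$. Thus $r'_3=r'_5=\cdots=r'_{2s+1}=0$. If $s\geq1$, then \eqref{eq:ES} and Theorem \ref{thm:lam} with $J=\{3,5,\dots,2s+1\}$ give $r'=0$. If $s=0$, then $r'=0$ because $W_k^-=0$. In both cases $2t=r_1=0$, and so $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
The relations \eqref{eq:sum} and \eqref{eq:modular} hold by Proposition \ref{prop:relation}. Using the reversal relation and Lemma \ref{lem:q}, we rewrite the relation attached to $r\in\widetilde{W}_k$ as
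\begin{equation}\label{eq:folded}
2\sum_{i=2}^{k/2-2}\gamma_i(r)\,\zeta^{}_{\calM}(i,2,k-2-i)+\gamma_{k/2-1}(r)\,\zeta^{}_{\calM}(k/2-1,2,k/2-1)=0.
\end{equation}
By Lemma \ref{lem:triangular}, these relations form a space of dimension $s+1$. By Theorem \ref{thm:main} and \eqref{eq:dim}, the space of all relations among the values $\zeta^{}_{\calM}(i,2,k-2-i)$ with $1\leq i\leq k/2-1$ has dimension
\[
(k/2-1)-(k/2-2-s)=s+1.
\]
Hence the two spaces coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Let $1\leq l\leq s+1$. By Lemma \ref{lem:triangular}, there is an $r\in\widetilde{W}_k$ such that $\gamma_{2l}(r)=1$ and $\gamma_{2l'}(r)=0$ for all other $1\leq l'\leq s+1$. For this $r$, the relation \eqref{eq:folded} expresses $\zeta^{}_{\calM}(2l,2,k-2-2l)$ through the values listed in the theorem. By Theorem \ref{thm:main}, the listed values therefore span $\calT_{\calM,k}$. Their number is $k/2-2-s$, so they form a basis by \eqref{eq:dim}.
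\end{proof}

\end{document}
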